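# A short proof of the variational formula for isomonodromic tau functions on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Monte, Desiraju and Gavrylenko computed the full differential, in times and monodromy data, of the Fredholm determinant tau function of an $SL_N$ Fuchsian system on a torus with $n$ punctures. We give a short, self-contained proof of their formula for all $N$ and $n$. We factor the operator before differentiating it. The determinant of one factor is Jacobi's product, and it cancels every theta and eta function in the problem. The remaining determinant is differentiated in all directions at once by summing the diagonal of a Fourier matrix.

## 1. Introduction

**Known results.** Jimbo, Miwa and Ueno [4] defined the isomonodromic tau function up to a factor depending on the monodromy. In genus zero, the dependence on monodromy was studied by Bertola [5] and by Its, Lisovyy and Prokhorov [6]. Its Hamiltonian and symplectic meaning was found by Its and Prokhorov [7] and by Bertola and Korotkin [8]. Fredholm determinant representations were given in [9, 10].

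In genus one, Del Monte, Desiraju and Gavrylenko constructed a Fredholm determinant tau function $\mathcal T$ and computed its time derivatives [1]. They then proved [2, Theorem 1] that
$$d\log\mathcal T=\omega-\omega_{3pt},$$
with explicit one-forms recalled below. This formula is the starting point for their solution of the modular connection problem [3].

The only proof I know of is the one in [2]. It imports three results:

- the trace identity for the logarithmic derivative of the determinant, from [9];
- the reduction of that trace, a singular double integral of an elliptic Cauchy kernel, to three single integrals, from [1];
- the theorem on time derivatives, from [1].

The three integrals are then evaluated over several pages, with auxiliary integrals subtracted to deal with logarithmic branch cuts.

**What is new.** The theorem is that of [2], and the contribution here is its proof. None of the three results above is used. There are three steps.

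1. An exact factorization gives $\mathcal T=i^Ne^{\varphi}\det(\mathsf A\mathsf B^{-1})$, with $\varphi$ elementary (Proposition 1). No Cauchy kernel or theta prefactor is ever differentiated.
2. One formula gives the derivative of this determinant in every direction (Proposition 3). The trace computation reduces to the sums $1+\dots+1$ and $1+2+\dots+p$.
3. The resulting integrands are single-valued, so the residue theorem finishes the proof.

In particular, the time derivatives of [1] are obtained along the way, in a few lines.

We use Cauchy's theorem, Parseval's identity and the product formula for $\theta_1$. We also use three standard properties of Fredholm determinants [13, Ch. IV]: multiplicativity, invariance under conjugation, and $d\log\det X=\operatorname{Tr}X^{-1}dX$ when $X$ is invertible and $X-1$ is a holomorphic trace class family.

**Sources of ideas.** The description of the Plemelj operators by their ranges and kernels comes from [1, 9], and we reprove what we need. Differentiating a determinant through a factorization of its symbol goes back to Widom [11]; see also [10]. Lemma 2 is a form of the classical cocycle computation for loop groups and their rotations [12].

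## 2. The theorem

The setting is that of [2]. Everything is local and depends holomorphically on the times $(\tau,z_1,\dots,z_n)$ and on the monodromy data. Accordingly $d=d_t+d_{\mathcal M}$. A prime denotes $\partial/\partial z$.

### Pants

Choose $b_1,\dots,b_n$, which may depend on the times, and put $b_{n+1}=b_1+\tau$. We require
$$\operatorname{Im}b_k<\operatorname{Im}z_k<\operatorname{Im}b_{k+1}.$$
In the cylinder $\mathbb C/\mathbb Z$, let $c_k$ be the circle $z=b_k+s$, $s\in\mathbb R/\mathbb Z$, oriented by increasing $s$. Let $\Sigma_k$ be the closed strip between $c_k$ and $c_{k+1}$. We write
$$\oint_k g=\int_{c_{k+1}}g\,dz-\int_{c_k}g\,dz .$$
For meromorphic $g$, the quantity $\frac1{2\pi i}\oint_kg$ is *minus* the sum of the residues in $\Sigma_k$.

### The system on the torus

The function
$$\kappa(z,u)=\frac{\theta_1(z+u)\,\theta_1'(0)}{\theta_1(z)\,\theta_1(u)}$$
is $1$-periodic in $z$, has residue $1$ at $z=0$, and satisfies $\kappa(z+\tau,u)=e^{-2\pi iu}\kappa(z,u)$.

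Let $P,Q,m_k$ be traceless diagonal $N\times N$ matrices. Let $A_k=G_k^{-1}m_kG_k$, with $\sum_k(A_k)_{jj}=0$. The Lax matrix is
$$L_{jj}=P_j+\sum_k(A_k)_{jj}\frac{\theta_1'(z-z_k)}{\theta_1(z-z_k)},\qquad L_{jj'}=\sum_k(A_k)_{jj'}\,\kappa(z-z_k,Q_j-Q_{j'})\quad(j\ne j').$$
It has simple poles at the $z_k$ with residues $A_k$, and
$$L(z+\tau)=e^{-2\pi iQ}L(z)e^{2\pi iQ},\qquad \int_{c_1}L_{jj}\,dz=P_j. \tag{1}$$
The second identity holds because $\int_{c_1}(\theta_1'/\theta_1)(z-z_k)\,dz$ does not depend on $k$. The Hamiltonians are
$$H_k=\operatorname{Res}_{z_k}\tfrac12\operatorname{tr}L^2,\qquad H_\tau=\int_{c_1}\tfrac12\operatorname{tr}L^2\,dz .$$

Let $\Phi$ be a fundamental solution of $\Phi'=\Phi L$, with
$$\Phi(z+\tau)=M_B\Phi(z)e^{2\pi iQ},\qquad \Phi(z)=C_k(z-z_k)^{m_k}\bigl(G_k+O(z-z_k)\bigr). \tag{2}$$
Branches are taken on the fundamental parallelogram, cut horizontally from each puncture to one side, and are continued along the circles. Isomonodromy means that the monodromy of $\Phi$, including $M_B$, $C_k$ and $m_k$, is independent of the times.

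### The three-point systems

For each $k$ we are given a fundamental solution $\Phi^{[k]}_{3pt}(w)$ of a Fuchsian system on the cylinder with singular points $0$ and $\pm i\infty$. It depends only on the monodromy data, and it has convergent expansions
$$\Phi^{[k]}_{3pt}(w)=\begin{cases}C_k\,w^{m_k}\bigl(G_k^0+O(w)\bigr),& w\to0,\\ S_k\,e^{2\pi iwa_k}\bigl(G_k^-+O(e^{-2\pi iw})\bigr),&\operatorname{Im}w<0,\\ S_{k+1}\,e^{2\pi iwa_{k+1}}\bigl(G_k^++O(e^{2\pi iw})\bigr),&\operatorname{Im}w>0.\end{cases} \tag{3}$$
The brackets are power series in $w$, $e^{-2\pi iw}$ and $e^{2\pi iw}$ respectively. The $a_k$ are diagonal and traceless, and $a_{n+1}=a_1$, $S_1=1$, $S_{n+1}=M_B$.

Put $\Phi_k(z)=\Phi_{3pt}^{[k]}(z-z_k)$ and $L_k=\Phi_k^{-1}\Phi_k'$. The defining property of $\Phi_k$ is that it has the same monodromy as $\Phi$ on $\Sigma_k$:
$$R_k:=\Phi_k^{-1}\Phi\ \text{ is single-valued and holomorphic on }\Sigma_k,\qquad R_k(z_k)=(G_k^0)^{-1}G_k. \tag{4}$$
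The matrices $\Phi$, $\Phi_k$ and $S_k$ are normalized to have determinant $1$.

### The tau function

The superscripts $-$ and $+$ label the lower and upper circle of a strip. Thus $b_k^-=b_k$ and $b_k^+=b_{k+1}$, and likewise for $a_k^\pm$ and $S_k^\pm$. Put $w_k^\pm=b_k^\pm-z_k$. On these circles define the $1$-periodic, $SL_N$-valued functions
$$\Psi_k^\pm(s)=e^{-2\pi isa_k^\pm}(S_k^\pm)^{-1}\Phi(b_k^\pm+s),\qquad F_k^\pm(s)=e^{-2\pi isa_k^\pm}(S_k^\pm)^{-1}\Phi_k(b_k^\pm+s).$$
Omitting an index means taking the direct sum over it. With this convention, $\Psi=FR$.

Let $\mathcal L=L^2(\mathbb R/\mathbb Z,\mathbb C^N)^{\oplus n}$. Let $\mathcal H=\mathcal L\oplus\mathcal L$ be the space of data $f=(f^-,f^+)$ on the lower and upper circles. Define

- $\Pi^-$, the projection onto the modes $e^{2\pi ils}$ with $l>0$;
- $\Pi^+=1-\Pi^-$, the projection onto the modes with $l\le0$.

Here too the superscript refers to the circle, not to the sign of $l$. Then $\mathcal H=\mathcal H_+\oplus\mathcal H_-$, where
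$$\mathcal H_+=\{(\Pi^-u,\Pi^+u):u\in\mathcal L\},\qquad \mathcal H_-=\{f:\Pi^-f^-=\Pi^+f^+=0\}.$$
We identify $\mathcal H_+$ with $\mathcal L$ through $u$.

Fix a constant $\rho$ with $\theta_1(Q_j-\rho)\neq0$ for all $j$. Define two Cauchy operators on $\mathcal H$ as the boundary values, from inside $\Sigma_k$, of
$$(\mathcal C_\oplus f)_k(z)=\oint_k\frac{f_k(\zeta)\,d\zeta}{1-e^{-2\pi i(z-\zeta)}},\qquad (\mathcal C_\Sigma f)_k(z)=\frac1{2\pi i}\sum_{r=1}^n\oint_r\kappa(z-\zeta,Q-\rho)f_r(\zeta)\,d\zeta .$$
The Plemelj operators are $\mathcal P_\oplus=F\mathcal C_\oplus F^{-1}$ and $\mathcal P_\Sigma=\Psi\mathcal C_\Sigma\Psi^{-1}$. Their restrictions to $\mathcal H_+$ are denoted $\mathcal P_{\oplus,+}$ and $\mathcal P_{\Sigma,+}$. The tau function of [1, 2] is
$$\mathcal T=\det\nolimits_{\mathcal H_+}\bigl(\mathcal P_{\Sigma,+}^{-1}\mathcal P_{\oplus,+}\bigr)\;e^{\varphi}\;e^{\pi iN(\tau/6-\rho)}\prod_{j=1}^N\frac{\eta(\tau)}{\theta_1(Q_j-\rho)}, \tag{5}$$
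where
$$\varphi=\pi i\tau\operatorname{tr}a_1^2-\pi i\sum_kz_k\operatorname{tr}(a_{k+1}^2-a_k^2)=\pi i\sum_{k,\pm}\pm\,w_k^\pm\operatorname{tr}(a_k^\pm)^2. \tag{6}$$
The two expressions in (6) agree because the terms containing the $b_k$ telescope. Proposition 1 shows that the determinant in (5) exists.

**Theorem** ([2, Theorem 1]). *For all $N$ and $n$, we have $d\log\mathcal T=\omega-\omega_{3pt}$, where*
$$\omega=\operatorname{tr}P\,d_{\mathcal M}Q+\sum_k\operatorname{tr}m_k\,d_{\mathcal M}G_k\,G_k^{-1}+\sum_kH_k\,dz_k+\frac{H_\tau\,d\tau}{2\pi i},$$
$$\omega_{3pt}=\sum_k\operatorname{tr}\Bigl(m_k\,d_{\mathcal M}G_k^0\,(G_k^0)^{-1}+a_{k+1}\,d_{\mathcal M}G_k^+\,(G_k^+)^{-1}-a_k\,d_{\mathcal M}G_k^-\,(G_k^-)^{-1}\Bigr).$$

*Conventions.* The functions $\Psi$ and $\Psi_{3pt}$ of [2] differ from our $\Psi$ and $F$ by a common constant left factor on each circle. This conjugates both Plemelj operators by a map preserving $\mathcal H_+$, so it does not change (5). The arXiv version of [2] prints $S_{n+1}=M_B^{-1}$ and the opposite sign for the residue at $-i\infty$. We use the values forced by (2) and (3), as does [3].

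## 3. Factorization

Besides (4), we need two properties of the boundary functions.

**Caps.** By (3), $F^\pm$ and its inverse extend holomorphically to the half-cylinder $\pm\operatorname{Im}s\ge0$, including the point $\pm i\infty$. Hence
$$F\mathcal H_-=\mathcal H_-,\qquad \Pi^\pm F^\pm=\Pi^\pm F^\pm\Pi^\pm. \tag{7}$$

**Gluing.** By the definition of $\Psi$ and by (2),
$$\Psi_k^+=\Psi_{k+1}^-\quad(k<n),\qquad \Psi_n^+=\Psi_1^-e^{2\pi iQ}. \tag{8}$$
Introduce the twisted cyclic shift
$$Z_Q(u_1,\dots,u_n)=\bigl(u_2,\dots,u_n,\,e^{2\pi i(\rho-Q)}u_1\bigr)$$
on $\mathcal L$. Let $Z_0$ be the same shift with $Q$ replaced by $0$. Then (8) says that $\Psi^+Z_Q=Z_0\Psi^-$.

Let $E$ be the Hardy space of $n$-tuples of $\mathbb C^N$-valued holomorphic functions in the strips, with $L^2$ boundary values. Laurent expansion gives an isomorphism $V:\mathcal L\to E$,
$$(Vu)_k(z)=\sum_\pm(\Pi^\pm u_k)(z-b_k^\pm).$$
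The boundary values of $Vu$ are $\sigma^\pm u$, where
$$\sigma^\pm=\Pi^\pm+\varepsilon\,\Pi^\mp$$
and $\varepsilon$ multiplies the $l$-th mode of $u_k$ by $e^{2\pi i|l|(b_{k+1}-b_k)}$. The operator $\varepsilon$ is trace class.

Put $J_Q=\Pi^--Z_Q\Pi^+$, so that $J_Q^{-1}=\Pi^--Z_Q^{-1}\Pi^+$. Define three operators on $\mathcal L$:
$$\mathsf A=J_0\Psi^-J_Q^{-1},\qquad \mathsf B=\sum_\pm\Pi^\pm\Psi^\pm\sigma^\pm,\qquad \mathsf U=J_Q\bigl(\sigma^--Z_Q^{-1}\sigma^+\bigr).$$
The operator $\mathsf A$ is clearly invertible. From $\Psi=FR$, (7) and $\Pi^\pm\sigma^\pm=\Pi^\pm$ we get
$$\mathsf B=\widehat F\cdot V^{-1}RV,\qquad\text{where }\ \widehat F=\sum_\pm\Pi^\pm F^\pm\Pi^\pm. \tag{9}$$
The map $F\mapsto\widehat F$ is multiplicative on functions holomorphic in the caps, and $R$ acts invertibly on $E$. So $\mathsf B$ is invertible too.

**Proposition 1.** *We have $\mathcal P_{\Sigma,+}^{-1}\mathcal P_{\oplus,+}=\mathsf A\mathsf U\mathsf B^{-1}$. The family $\mathsf A\mathsf B^{-1}-1$ is trace class and holomorphic, and*
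$$\mathcal T=i^Ne^\varphi\Delta,\qquad\text{where }\ \Delta=\det(\mathsf A\mathsf B^{-1}).$$

*Proof.* **The determinant of $\mathsf U$.** Multiplying out gives
$$\mathsf U=1-Z_Q^{-1}\varepsilon\,\Pi^--Z_Q\,\varepsilon\,\Pi^+ .$$
Put $q=e^{2\pi i\tau}$ and $x_j=e^{2\pi i(Q_j-\rho)}$. On the $l$-th mode and the $j$-th coordinate of $\mathbb C^N$, the operator $\mathsf U$ is the identity minus a weighted $n$-cycle. Its determinant there is $1$ minus the product of the weights. This equals $1-x_jq^l$ for $l>0$, and $1-x_j^{-1}q^{|l|}$ for $l\le0$. Jacobi's product formula reads
$$\frac{\theta_1(u)}{\eta(\tau)}=-i\,e^{\pi i(\tau/6+u)}\prod_{l\ge1}(1-e^{2\pi iu}q^l)(1-e^{-2\pi iu}q^{l-1}).$$
Since $\operatorname{tr}Q=0$, it gives
$$\det\mathsf U\cdot e^{\pi iN(\tau/6-\rho)}\prod_j\frac{\eta(\tau)}{\theta_1(Q_j-\rho)}=i^N. \tag{10}$$
In particular, $\mathsf U$ is invertible.

**The operator identity.** For $u\in\mathcal L$ put $\iota u=(\Psi^-\sigma^-u,\Psi^+\sigma^+u)$. The map $\iota$ is injective. By Cauchy's formula, $\mathcal C_\oplus$ and $\mathcal C_\Sigma$ both fix the boundary values of elements of $E$. Since $\Psi=FR$ and $RE=E$, both Plemelj operators fix $\iota u$.

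The operator $\mathcal C_\oplus$ kills $\mathcal H_-$, as one sees by moving the two contours to $\pm i\infty$. By (7), so does $\mathcal P_\oplus$. Modulo $\mathcal H_-$, the vector $\iota u$ equals $\mathsf Bu\in\mathcal H_+$. Therefore
$$\mathcal P_{\oplus,+}\mathsf B=\iota.$$

The operator $\mathcal C_\Sigma$ kills every pair $(g,Z_Qg)$. Indeed, the two integrals over each inner circle cancel, and those over $c_1$ and $c_{n+1}$ cancel by the quasi-periodicity of $\kappa$. By (8), $\mathcal P_\Sigma$ kills every pair $(g,Z_0g)$. Modulo such pairs, any $f\in\mathcal H$ equals $J_0(f^--Z_0^{-1}f^+)\in\mathcal H_+$. For $f=\iota u$ this vector is $J_0\Psi^-(\sigma^--Z_Q^{-1}\sigma^+)u=\mathsf A\mathsf Uu$. Therefore
$$\mathcal P_{\Sigma,+}\mathsf A\mathsf U=\iota.$$

So both restrictions are bijections onto the range of $\iota$, and $\mathcal P_{\Sigma,+}^{-1}\mathcal P_{\oplus,+}=\mathsf A\mathsf U\mathsf B^{-1}$.

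**Conclusion.** In the splitting $\mathcal L=\Pi^-\mathcal L\oplus\Pi^+\mathcal L$, both $\mathsf A$ and $\mathsf B$ have diagonal blocks $\Pi^\pm\Psi^\pm\Pi^\pm$. For $\mathsf A$ this uses (8). Each off-diagonal block contains a Hankel factor $\Pi^\pm X\Pi^\mp$, with $X=\Psi^-$ or $\Psi^+$. The entries of these factors decay exponentially, locally uniformly in the parameters, because $\Psi$ is analytic. Thus $\mathsf A\mathsf B^{-1}-1=(\mathsf A-\mathsf B)\mathsf B^{-1}$ is a holomorphic trace class family.

It follows that $\det(\mathsf A\mathsf U\mathsf B^{-1})=\det(\mathsf A\mathsf U\mathsf A^{-1})\,\Delta=\det\mathsf U\cdot\Delta$. Now substitute (10) into (5). ∎

## 4. Differentiation

For a block matrix $X=(X_{ll'})$ indexed by Fourier modes, put
$$\operatorname{Sp}X=\sum_{l\in\mathbb Z}\operatorname{tr}X_{ll}$$
whenever this series converges absolutely. The functional $\operatorname{Sp}$ is linear, and it equals the trace on trace class operators. It is unchanged under conjugation by an invertible block-diagonal matrix, bounded or not.

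We identify a function $g=\sum_p[g]_pe^{2\pi ipz}$ on a horizontal circle with its multiplication matrix $([g]_{l-l'})$. The derivative $\partial=\partial/\partial z$ is the diagonal matrix with entries $2\pi il$.

**Lemma 2.** *Let $R$ and $Y$ be analytic $N\times N$ matrix functions on a horizontal circle $c$, with $\det R=1$ and $\operatorname{tr}Y=0$. Let $v\in\mathbb C$ and $K=R'R^{-1}$. Then*
$$\operatorname{Sp}\bigl[R^{-1}\Pi^\pm(Y+v\partial)R-v\,\Pi^\pm\partial\bigr]=\mp\frac1{2\pi i}\int_c\operatorname{tr}\Bigl(YK+\frac v2K^2\Bigr)dz .$$

*Proof.* Put $\alpha_p=\operatorname{tr}\bigl([R^{-1}]_{-p}[YR]_p\bigr)$ and $\beta_p=\operatorname{tr}\bigl([R^{-1}]_{-p}[R]_p\bigr)$. Both sequences decay exponentially. We have $R'=KR$, $(R^{-1})'=-R^{-1}K$ and $\operatorname{tr}Y=\operatorname{tr}K=0$. So Parseval's identity gives
$$\sum\alpha_p=0,\qquad\sum\beta_p=N,\qquad\sum p\beta_p=0,$$
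$$\sum p\alpha_p=\frac1{2\pi i}\int_c\operatorname{tr}YK\,dz,\qquad\sum p^2\beta_p=\frac1{(2\pi i)^2}\int_c\operatorname{tr}K^2\,dz .$$
Let $\chi$ be the indicator function of the modes kept by the projection. By the first three identities, the trace of the $l$-th diagonal block is
$$\sum_p\bigl(\chi(l+p)-\chi(l)\bigr)\bigl(\alpha_p+2\pi iv\,(l+p)\,\beta_p\bigr).$$
For each $p$, only values $|l|\le|p|$ contribute. So the double series converges absolutely, and we may sum over $l$ first. For $\Pi^-$, where $\chi$ is the indicator of $l>0$, the result is
$$\sum_p\Bigl(p\,\alpha_p+2\pi iv\,\frac{p(p+1)}2\,\beta_p\Bigr),$$
which is the stated integral. For $\Pi^+$, replacing $\chi$ by $1-\chi$ reverses the sign. ∎

From now on, read $d$ as the derivative in an arbitrary direction of parameter space. It acts on $\Psi$ and $F$ at fixed $s$, and on $R$ at fixed $z$. Put
$$Y=F^{-1}dF,\qquad K_k=R_k'R_k^{-1}=R_kLR_k^{-1}-L_k. \tag{11}$$
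Under $\oint_k$, the symbols $Y,\Psi,b,w$ mean $Y_k^\pm,\Psi_k^\pm,b_k^\pm,w_k^\pm$ on the corresponding circle.

**Proposition 3.** *In every direction,*
$$d\log\Delta=\frac1{2\pi i}\sum_k\oint_k\operatorname{tr}\Bigl(YK_k+\frac{db}2K_k^2\Bigr). \tag{12}$$

*Proof.* Apply the formula for $d\log\det$ to $\mathsf A\mathsf B^{-1}$ and conjugate by $\mathsf B$. This gives
$$d\log\Delta=\operatorname{Sp}\bigl(\mathsf A^{-1}d\mathsf A-\mathsf B^{-1}d\mathsf B\bigr).$$
Since $J_0$ is constant,
$$\mathsf A^{-1}d\mathsf A=J_Q\,(\Psi^-)^{-1}d\Psi^-\,J_Q^{-1}-dJ_Q\,J_Q^{-1}.$$
The operator $J_Q$ preserves each Fourier mode, $\det\Psi^-=1$, and $\operatorname{tr}dQ=0$. So every diagonal block is traceless, and $\operatorname{Sp}\mathsf A^{-1}d\mathsf A=0$.

The operator $\mathsf B$ is a direct sum over the strips, so fix $k$ and omit it. In the Fourier bases, $V$ is the diagonal matrix $\sum_\pm\Pi^\pm e^{-b^\pm\partial}$. Hence
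$$dV\,V^{-1}=-\sum_\pm db^\pm\,\Pi^\pm\partial,\qquad V\,\widehat F^{-1}d\widehat F\,V^{-1}=V\,\widehat Y\,V^{-1}=\sum_\pm\Pi^\pm Y^\pm .$$
In the last expression $Y^\pm$ is read as a function of $z=b^\pm+s$, and we have used that it is holomorphic in its cap. Differentiating (9) entry by entry now gives
$$V\,\mathsf B^{-1}d\mathsf B\,V^{-1}=R^{-1}dR+\sum_\pm\Bigl[R^{-1}\Pi^\pm(Y^\pm+db^\pm\,\partial)R-db^\pm\,\Pi^\pm\partial\Bigr].$$
The matrix products in each bracket converge absolutely, since $R$, $R^{-1}$ and $Y^\pm$ are analytic on the corresponding circle. We have $\operatorname{Sp}R^{-1}dR=0$ because $\det R=1$, and $\operatorname{tr}Y^\pm=0$ because $\det F^\pm=1$. Applying Lemma 2 to the two brackets gives (12). ∎

## 5. Proof of the theorem

By Proposition 1, $d\log\mathcal T=d\varphi+d\log\Delta$. It remains to evaluate (12).

If a function is holomorphic in a cap, including its point at infinity, then its integral over the boundary circle is its value at that point. By (3), the values we need are
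$$L_k(\pm i\infty)=2\pi i\,(G_k^\pm)^{-1}a_k^\pm G_k^\pm,\qquad F_k^\pm(\pm i\infty)=e^{2\pi iw_k^\pm a_k^\pm}G_k^\pm. \tag{13}$$

### Time directions

The function $F$ depends on the times only through $w=b-z_k$, so $Y=L_k\,dw$. Since $K_k$ is holomorphic on $\Sigma_k$, we have $\oint_k\operatorname{tr}K_k^2=0$. We may therefore replace $db$ by $dw$ in (12). By (11), the integrand becomes
$$dw\,\operatorname{tr}\bigl(L_kK_k+\tfrac12K_k^2\bigr)=(db-dz_k)\,\tfrac12\operatorname{tr}L^2-dw\,\tfrac12\operatorname{tr}L_k^2 .$$

- The terms with $db$ telescope to $H_\tau\,d\tau/2\pi i$, since $\operatorname{tr}L^2$ is elliptic.
- The terms with $dz_k$ give $\sum_kH_k\,dz_k$, by the residue theorem.
- The last term gives $-\pi i\sum_{k,\pm}\pm\,dw_k^\pm\operatorname{tr}(a_k^\pm)^2=-d_t\varphi$, by (13) and (6).

Hence
$$d_t\log\mathcal T=\sum_kH_k\,dz_k+\frac{H_\tau\,d\tau}{2\pi i}. \tag{14}$$

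### Monodromy directions

Now $db=dz_k=0$. Differentiating $\Psi=FR$ gives $R_k^{-1}YR_k=\Psi^{-1}d\Psi-R_k^{-1}dR_k$. By (11), the integrand of (12) is
$$\operatorname{tr}YK_k=\operatorname{tr}(L\,\Psi^{-1}d\Psi)-\operatorname{tr}(L\,R_k^{-1}dR_k)-\operatorname{tr}(L_k\,F^{-1}dF).$$

The first term cancels on the inner circles. By (1) and (8), its values on $c_{n+1}$ and $c_1$ differ by $2\pi i\operatorname{tr}(L\,dQ)$. So it contributes
$$\int_{c_1}\operatorname{tr}(L\,dQ)\,dz=\operatorname{tr}P\,dQ .$$

The second term is meromorphic on $\Sigma_k$, with at most a simple pole at $z_k$. By (4), it contributes
$$\sum_k\operatorname{tr}\bigl(A_k\,R_k^{-1}dR_k\bigr)\big|_{z=z_k}=\sum_k\operatorname{tr}m_k\bigl(dG_k\,G_k^{-1}-dG_k^0\,(G_k^0)^{-1}\bigr).$$

The third term is holomorphic in the caps. By (13) and (6), it contributes
$$-\sum_{k,\pm}\pm\operatorname{tr}a_k^\pm\bigl(dG_k^\pm\,(G_k^\pm)^{-1}+2\pi i\,w_k^\pm\,da_k^\pm\bigr)=-\sum_{k,\pm}\pm\operatorname{tr}a_k^\pm\,dG_k^\pm\,(G_k^\pm)^{-1}-d_{\mathcal M}\varphi .$$

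Adding the three contributions and $d_{\mathcal M}\varphi$, we obtain
$$d_{\mathcal M}\log\mathcal T=\operatorname{tr}P\,d_{\mathcal M}Q+\sum_k\operatorname{tr}m_k\,d_{\mathcal M}G_k\,G_k^{-1}-\omega_{3pt}.$$
Together with (14), this proves the theorem. ∎

## 6. The generating function property

In [2, Theorem 2], the form $\omega$ is identified as a symplectic potential for $N=2$, $n=1$, using the equations of motion. It is remarked there that this generalizes. One more residue computation proves it for all $N$ and $n$. For the genus zero counterpart, see [7, 8].

**Corollary.** *With total differentials throughout,*
$$\omega=\operatorname{tr}P\,dQ+\sum_k\operatorname{tr}m_k\,dG_k\,G_k^{-1}-\sum_kH_k\,dz_k-\frac{H_\tau\,d\tau}{2\pi i}.$$
*Thus $d\log\mathcal T$ is the difference between the Poincaré–Cartan form on the space of coefficients and the form $\omega_{3pt}$ on the monodromy space. In particular,*
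$$\sum_jdP_j\wedge dQ_j+\sum_kd\operatorname{tr}\bigl(m_k\,dG_k\,G_k^{-1}\bigr)-\sum_kdH_k\wedge dz_k-\frac{dH_\tau\wedge d\tau}{2\pi i}=d\omega_{3pt}.$$

*Proof.* Let $W=\Phi^{-1}d_t\Phi$, with the derivative taken at fixed $z$. By isomonodromy, $W$ is single-valued on the cylinder between $c_1$ and $c_{n+1}$. Differentiating (2) gives
$$W(z+\tau)=e^{-2\pi iQ}\bigl(W(z)-L(z)\,d\tau\bigr)e^{2\pi iQ}+2\pi i\,d_tQ,$$
$$W(z)=G_k^{-1}d_tG_k-L(z)\,dz_k+O(z-z_k).$$
Apply the residue theorem to $\operatorname{tr}LW$ on this cylinder, and use (1). The result is
$$\operatorname{tr}P\,d_tQ+\sum_k\operatorname{tr}m_k\,d_tG_k\,G_k^{-1}=2\sum_kH_k\,dz_k+2\,\frac{H_\tau\,d\tau}{2\pi i}.$$
Substituting $d_{\mathcal M}=d-d_t$ in the definition of $\omega$ gives the first formula. The second follows because $\omega-\omega_{3pt}=d\log\mathcal T$ is closed. ∎
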